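\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EP}{\mathsf{N}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\Sig}{\mathbf{\Sigma}}
\newcommand{\Tht}{\mathbf{\Theta}}
\newcommand{\Del}{\mathbf{\Delta}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1:}}

\begin{document}

\title{Broadcasting Correlated Vector Gaussians: A Short Proof}
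\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Song, Chen, and Tian bounded from below the power needed to send two correlated vector Gaussian sources over a two-user scalar Gaussian broadcast channel under covariance distortion constraints, and proved that their bound is exact when the source of the weak receiver is scalar. We give short proofs of both theorems. The lower bound turns out to be a positive linear combination of ordinary genie-aided bounds, so no remote sources are needed. The matching scheme quantizes the source once and transmits a linear function of the source and the codeword, with no Wyner-Ziv or dirty paper code. Its optimality follows from a single stationarity equation.
\end{abstract}

\section{Introduction}

When correlated sources are broadcast over a noisy channel, compressing them first and protecting the bits afterwards can waste power, and few such problems have been solved exactly. The bivariate Gaussian source is one of them. Bross \textit{et al.} \cite{BLT10} proved that uncoded transmission is optimal at low signal-to-noise ratio, and Tian \textit{et al.} \cite{TDS11} settled the remaining range with a hybrid scheme. Song, Chen, and Tian \cite{SCT15} then treated vector sources. They obtained a general lower bound on the transmit power and showed that it is tight in the vector-scalar case, in which the weak receiver wants a scalar. Khezeli and Chen \cite{KC16} later derived the lower bound from a source-channel separation theorem. Both converse arguments, like the earlier one of Reznic \textit{et al.} \cite{RFZ06}, introduce noisy copies of the sources, called remote sources. We know of no proof of tightness for vector sources other than the one in \cite{SCT15}.

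In this paper we reprove the two theorems of \cite{SCT15} at full strength. The argument is simpler in three places.
\begin{enumerate}
\item \emph{The converse uses no remote sources.} We reveal some coordinates of the actual source to the strong receiver and add up the resulting inequalities with positive weights. In the vector-scalar case there are just two inequalities to add.
\item \emph{The bounds are matched by one matrix identity.} The proof in \cite{SCT15} follows the solution of a constrained optimization problem as a parameter varies. It needs the continuity of this solution, the KKT conditions, a two-stage perturbation of the eigenvalues of the multipliers, and a separate argument for a slack distortion constraint. All of this is replaced by setting the gradient of one function to zero.
\item \emph{The scheme has one codebook and no binning.} It replaces the combination of a Wyner-Ziv code and a dirty paper code in \cite{SCT15}, and its error analysis is short enough to be given in full.
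\end{enumerate}

Several ingredients are borrowed. The genie-aided argument goes back to \cite{BLT10,SV09} for scalar sources, and its use of the entropy power inequality to Bergmans \cite{Bergmans74}. From \cite{SCT15} we take the error covariance of both sources at the strong receiver as the central object, the maximization of its determinant, and the idea that the strong receiver's channel output should imitate one output of a Gaussian test channel. Logarithmic barriers are a standard tool for determinant maximization \cite{VBW98}. Sending a function of the source and its quantized version is the architecture of \cite{LT10,TDS11,MLK15}; see \cite{WNC10} for related hybrid forms of Wyner-Ziv and dirty paper coding. Our error analysis is the Poisson matching argument of Li and Anantharam \cite{LA21}.

\section{Problem Definition}\label{sec:def}

The source is a zero-mean Gaussian vector $\bS$ of dimension $m=m_1+m_2$ with covariance matrix $\Sig$. Its first $m_1\geq1$ entries form $\bS_1$ and its last $m_2\geq1$ entries form $\bS_2$. For any $m\times m$ matrix $\bM$, we write $\bM_1$ and $\bM_2$ for the corresponding diagonal blocks. The $m\times n$ matrix $\bS^n$ has independent columns distributed as $\bS$. Receiver $i$ observes the row vector $Y_i^n=X^n+Z_i^n$, where $Z_i^n$ is independent of $\bS^n$ and has i.i.d. zero-mean Gaussian entries of variance $N_i$, with $0<N_1<N_2$.

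\begin{definition}
The triple $(P,\bD_1,\bD_2)$ is achievable if, for some $n$, there is a code $X^n=f(\bS^n)$, $\hat\bS_i^n=g_i(Y_i^n)$ with
\[
\tfrac1n\E\|X^n\|^2\leq P,\qquad
\tfrac1n\E\big[(\bS_i^n-\hat\bS_i^n)(\bS_i^n-\hat\bS_i^n)^\top\big]\preceq\bD_i,\quad i=1,2.
\]
The closure of the set of achievable triples is $\mathcal{PD}$, and $P(\bD_1,\bD_2)$ is the infimum of those $P$ for which $(P,\bD_1,\bD_2)\in\mathcal{PD}$.
\end{definition}

The joint law of the two noises plays no role, so we take $Y_2^n$ to be $Y_1^n$ plus independent white Gaussian noise of variance $N_2-N_1$. We may also use randomized codes, with the power and distortions averaged over the randomness. Indeed, draw $k$ deterministic codes independently from such an ensemble and concatenate them. By the law of large numbers, the power and distortions of the concatenation converge almost surely to the ensemble averages as $k\to\infty$, so these averages lie in $\mathcal{PD}$.

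Section \ref{sec:lower} proves the lower bound, and Section \ref{sec:vs} proves its tightness in the vector-scalar case. We assume $\Sig,\bD_1,\bD_2\succ\zero$ except in Section \ref{sec:singular}. Logarithms are natural, $|\cdot|$ is the determinant, and $\|\cdot\|$ is the Euclidean (Frobenius) norm.

\section{Lower Bound}\label{sec:lower}

The first result is \cite[Th.~1]{SCT15}.

\begin{theorem}\label{thm:lower}
We have
\[
P(\bD_1,\bD_2)\geq\inf_{\Tht}\sup_{\bU_2\succ\zero}\left\{N_1\frac{|\Sig||\Tht_2+\bU_2|}{|\Tht||\bD_2+\bU_2|}+(N_2-N_1)\frac{|\Sig_2+\bU_2|}{|\bD_2+\bU_2|}-N_2\right\},
\]
where $\Tht$ ranges over the matrices with $\zero\prec\Tht\preceq\Sig$ and $\Tht_1\preceq\bD_1$.
\end{theorem}

\textit{Remark:} In \cite{SCT15} the $m_2\times m_2$ matrix $\bU_2$ is the covariance of a noise added to $\bS_2$. Here it only supplies the weights in a sum.

We use two standard facts about the entropy power $\EP(\bA|C)=(2\pi e)^{-k}e^{2h(\bA|C)/n}$ of a $k\times n$ random matrix $\bA$. The first is the Gaussian maximum entropy bound, whose proof is recalled in Appendix \ref{app:maxent}.

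\begin{lemma}\label{lem:maxent}
If $\hat\bA$ is a function of $C$, then $\EP(\bA|C)\leq\big|\frac1n\E[(\bA-\hat\bA)(\bA-\hat\bA)^\top]\big|$.
\end{lemma}

The second is the conditional entropy power inequality \cite{Blachman65}, \cite[Ch.~2]{EK11}. For our channel it states that, for any function $\bA$ of $\bS^n$,
\begin{equation}\label{eq:epi}
\EP(Y_2^n|\bA)\geq\EP(Y_1^n|\bA)+N_2-N_1.
\end{equation}

\begin{IEEEproof}[Proof of Theorem \ref{thm:lower}]
Given a code that achieves $(P,\bD_1,\bD_2)$, put
\[
\bR=\bS^n-\E[\bS^n|Y_1^n],\qquad \Tht=\tfrac1n\E[\bR\bR^\top].
\]
The conditional mean has the smallest error covariance, so $\Tht\preceq\Sig$ and $\Tht_1\preceq\bD_1$. Also $|\Tht|\geq\EP(\bS^n|Y_1^n)>0$, because $I(\bS^n;Y_1^n)$ is finite.

For $J\subseteq\{1,\dots,m_2\}$, let $|\cdot|_J$ denote the principal minor indexed by $J$. Let $\bA$ consist of the rows of $\bS_2^n$ indexed by $J$, and let $\bB$ consist of all other rows of $\bS^n$. An empty matrix has determinant and entropy power $1$. Expanding each of $I(\bA;Y_2^n)$ and $I(\bB;Y_1^n|\bA)$ in two ways and applying Lemma \ref{lem:maxent}, we get
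\begin{align*}
\EP(Y_2^n|\bA)&=\EP(Y_2^n)\,\frac{\EP(\bA|Y_2^n)}{\EP(\bA)}\leq(P+N_2)\frac{|\bD_2|_J}{|\Sig_2|_J},\\
\EP(Y_1^n|\bA)&=N_1\frac{\EP(\bB|\bA)}{\EP(\bB|\bA,Y_1^n)}\geq N_1\frac{|\Sig|/|\Sig_2|_J}{|\Tht|/|\Tht_2|_J}.
\end{align*}
In the second line the estimate of $\bB$ from $(\bA,Y_1^n)$ is $\E[\bB|Y_1^n]+\Tht_{BA}\Tht_{AA}^{-1}\bR_A$, where the subscripts select the indices belonging to $\bA$ or $\bB$. Its error covariance is the Schur complement of $\Tht_{AA}$ in $\Tht$, which has determinant $|\Tht|/|\Tht_2|_J$. Inserting both lines in (\ref{eq:epi}) gives the genie-aided bound
\begin{equation}\label{eq:genie}
(P+N_2)|\bD_2|_J\geq N_1\frac{|\Sig|}{|\Tht|}|\Tht_2|_J+(N_2-N_1)|\Sig_2|_J.
\end{equation}

We claim that, for every $\bU_2\succ\zero$,
\begin{equation}\label{eq:sum}
(P+N_2)|\bD_2+\bU_2|\geq N_1\frac{|\Sig|}{|\Tht|}|\Tht_2+\bU_2|+(N_2-N_1)|\Sig_2+\bU_2|.
\end{equation}
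This statement does not depend on the orthonormal coordinates used for $\bS_2$, so we may assume $\bU_2=\diag(u_1,\dots,u_{m_2})$. By multilinearity of the determinant, every $m_2\times m_2$ matrix $\bM$ satisfies
\[
|\bM+\bU_2|=\sum_J|\bM|_J\prod_{j\notin J}u_j.
\]
Hence (\ref{eq:sum}) is the sum of the inequalities (\ref{eq:genie}) with weights $\prod_{j\notin J}u_j$.

For an arbitrary point of $\mathcal{PD}$, take a sequence of codes approaching it along which $\Tht$ converges. The limit is nonsingular, since (\ref{eq:genie}) with $J=\emptyset$ reads $(P+N_1)|\Tht|\geq N_1|\Sig|$. Thus (\ref{eq:sum}) and the constraints on $\Tht$ pass to the limit, and the theorem follows.
\end{IEEEproof}

\textit{Remark:} If $m_2=1$, the proof uses only the point-to-point converse for Receiver 1 and the bound obtained by revealing $\bS_2$ itself to that receiver.

As in \cite{SCT15}, two determinant inequalities eliminate $\Tht$. For an $m\times m$ matrix $\bU\succ\zero$, define
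\[
F(\bU)=N_1\frac{|\Sig+\bU|}{|\bD_1+\bU_1||\bD_2+\bU_2|}+(N_2-N_1)\frac{|\Sig_2+\bU_2|}{|\bD_2+\bU_2|}-N_2.
\]

\begin{corollary}\label{cor:lower}
$P(\bD_1,\bD_2)\geq\sup_{\bU\succ\zero}F(\bU)$.
\end{corollary}

\begin{IEEEproof}
The ratio $|\bM+\bU|/|\bM|=|\bI+\bU^{1/2}\bM^{-1}\bU^{1/2}|$ is nonincreasing in $\bM\succ\zero$, and Fischer's inequality states that $|\bM|\leq|\bM_1||\bM_2|$ for $\bM\succ\zero$. Therefore every $\Tht$ in Theorem \ref{thm:lower} satisfies
\[
\frac{|\Sig|}{|\Tht|}\geq\frac{|\Sig+\bU|}{|\Tht+\bU|}\geq\frac{|\Sig+\bU|}{|\bD_1+\bU_1||\Tht_2+\bU_2|},
\]
so the expression in braces there is at least $F(\bU)$.
\end{IEEEproof}

\section{The Vector-Scalar Case}\label{sec:vs}

Now let $m_2=1$, and write $\sigma^2,d_2,\theta,u$ for the scalars $\Sig_2,\bD_2,\Tht_2,\bU_2$. The second result is \cite[Th.~2]{SCT15}.

\begin{theorem}\label{thm:vs}
If $m_2=1$, then
\[
P(\bD_1,d_2)=\sup_{\bU\succ\zero}\left\{N_1\frac{|\Sig+\bU|}{|\bD_1+\bU_1|(d_2+u)}+(N_2-N_1)\frac{\sigma^2+u}{d_2+u}-N_2\right\}.
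\]
\end{theorem}

\subsection{Upper Bound}

The only coding result we need is a Gaussian form of the point-to-point hybrid coding theorem of \cite{MLK15}. The source is quantized to $\bW$, Receiver 1 decodes $\bW$, and Receiver 2 merely scales what it receives. A complete proof is in Appendix \ref{app:hybrid}.

\begin{lemma}\label{lem:hybrid}
Let $(\bS,\bW)$ be a zero-mean Gaussian vector with nonsingular covariance, and let $X$ be a linear function of it. Let $Y_i=X+Z_i$, where $Z_i$ is zero-mean Gaussian with variance $N_i$ and independent of $(\bS,\bW)$. If $I(\bW;\bS)<I(\bW;Y_1)$, then
\[
\big(\E[X^2],\ \Cov(\bS_1|\bW,Y_1),\ \Var(S_2|Y_2)\big)\in\mathcal{PD}.
\]
\end{lemma}

\begin{IEEEproof}[Proof of Theorem \ref{thm:vs}]
Let $P^*=\sup_{\bU\succ\zero}F(\bU)$. Since $F(t\bI)\to0$ as $t\to\infty$, we have $P^*\geq0$. By Corollary \ref{cor:lower}, it is enough to assume $P^*<\infty$, fix $P>P^*$, and show that $(P,\bD_1,d_2)\in\mathcal{PD}$. Define $\gamma$ by
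\begin{equation}\label{eq:gamma}
(P^*+N_1)(\sigma^2-\gamma)=(P^*+N_2)(\sigma^2-d_2).
\end{equation}
Then $(P^*+N_2)(d_2+u)-(N_2-N_1)(\sigma^2+u)=(P^*+N_1)(\gamma+u)$, so the inequality $F(\bU)\leq P^*$ becomes
\begin{equation}\label{eq:dual}
N_1|\Sig+\bU|\leq(P^*+N_1)\,|\bD_1+\bU_1|\,(\gamma+u)\qquad\text{for all }\bU\succ\zero.
\end{equation}
Letting $\bU\to\zero$ shows that $\gamma>0$.

\step{Choosing the Error Covariance}
For a symmetric $m\times m$ matrix $\Tht$, put $\Del=\diag(\bD_1-\Tht_1,\gamma-\theta)$. Fix $\epsilon\in(0,1)$ and consider the function
\[
\log|\Tht|+\epsilon\log|\Sig-\Tht|+\epsilon\log|\Del|
\]
on the set where $\Tht$, $\Sig-\Tht$, and $\Del$ are all positive definite. This set is open and bounded, and it contains the small positive multiples of $\bI$. The function tends to $-\infty$ at the boundary, so it has a maximizer $\Tht$, at which the gradient vanishes:
\begin{equation}\label{eq:stationary}
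\Tht^{-1}=\epsilon(\Sig-\Tht)^{-1}+\epsilon\Del^{-1}.
\end{equation}
In particular $\Tht^{-1}\succ\epsilon\Del^{-1}$, so $\bU=\epsilon^{-1}\Del-\Tht$ is positive definite.\footnote{This is the form of the noise covariance in \cite{SCT15}, with $\epsilon\Del^{-1}$ in place of the perturbed Lagrange multiplier.} From the definition of $\bU$ and from (\ref{eq:stationary}),
\begin{align*}
\diag(\bD_1+\bU_1,\gamma+u)&=(1+\epsilon)\,\epsilon^{-1}\Del,\\
\epsilon\Del^{-1}(\Sig+\bU)&=\bI+\epsilon\Del^{-1}(\Sig-\Tht)=\Tht^{-1}(\Sig-\epsilon\Tht).
\end{align*}
Taking determinants and using (\ref{eq:dual}), we obtain
\[
\frac{P^*+N_1}{N_1}\geq\frac{|\Sig-\epsilon\Tht|}{(1+\epsilon)^m|\Tht|}\geq\Big(\frac{1-\epsilon}{1+\epsilon}\Big)^m\frac{|\Sig|}{|\Tht|}.
\]
A small enough $\epsilon$ therefore yields a matrix $\Tht$ with
\begin{equation}\label{eq:primal}
\zero\prec\Tht\prec\Sig,\qquad\Tht_1\prec\bD_1,\qquad\theta<\gamma,\qquad\frac{|\Sig|}{|\Tht|}<\frac{P+N_1}{N_1}.
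\end{equation}

\step{Coding Parameters}
We define the channel output first and the channel input last. Write $\bS=\bT+\mathbf{Q}$, where $\bT$ and $\mathbf{Q}$ are independent zero-mean Gaussian vectors with covariances $\Sig-\Tht$ and $\Tht$. Split $\bT$ into $\bT_1$ and its last entry $T_2$, and let $Y_1$ be $T_2$ scaled to have variance $P+N_1$. By (\ref{eq:primal}),
\begin{equation}\label{eq:rate}
I(\bS;Y_1)\leq I(\bS;\bT)=\frac12\log\frac{|\Sig|}{|\Tht|}<\frac12\log\frac{P+N_1}{N_1},
\end{equation}
so $\Var(Y_1|\bS)>N_1$. For $\ba\in\mathbb{R}^{m_1}$, let
\[
\bW=\bT_1-\ba Y_1.
\]
The pair $(\bW,Y_1)$ is an invertible linear function of $\bT$. Hence $(\bS,\bW,Y_1)$ has nonsingular covariance, and $\Var(Y_1|\bS,\bW)$ is continuous in $\ba$. When $\ba=\Cov(\bT_1,Y_1|\bS)/\Var(Y_1|\bS)$, the variables $\bW$ and $Y_1$ are independent given $\bS$, so this variance equals $\Var(Y_1|\bS)>N_1$. As $\|\ba\|\to\infty$ it tends to $0$, because $Y_1+\ba^\top\bW/\|\ba\|^2=\ba^\top\bT_1/\|\ba\|^2$. We can thus fix $\ba$ so that $\Var(Y_1|\bS,\bW)=N_1$, and set
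\[
X=\E[Y_1|\bS,\bW].
\]
Then $X$ is linear in $(\bS,\bW)$, the difference $Z_1=Y_1-X$ is Gaussian with variance $N_1$ and independent of $(\bS,\bW)$, and $\E[X^2]=P$. Let $Y_2$ be $Y_1$ plus independent Gaussian noise of variance $N_2-N_1$.

\step{Condition for Correct Decoding}
By the chain rule and (\ref{eq:rate}),
\[
I(\bW;Y_1)-I(\bW;\bS)=I(\bS,\bW;Y_1)-I(\bS;\bW,Y_1)=\frac12\log\frac{P+N_1}{N_1}-I(\bS;\bT)>0.
\]

\step{Evaluating the Distortions}
At Receiver 1 we have $\Cov(\bS_1|\bW,Y_1)=\Cov(\bS_1|\bT)=\Tht_1\prec\bD_1$. At Receiver 2, since $(\E[S_2Y_2])^2=(\E[T_2Y_1])^2=(P+N_1)(\sigma^2-\theta)$,
\[
\Var(S_2|Y_2)=\sigma^2-\frac{P+N_1}{P+N_2}(\sigma^2-\theta)\leq\sigma^2-\frac{P^*+N_1}{P^*+N_2}(\sigma^2-\theta)<d_2.
\]
The last step uses $\theta<\gamma$ and (\ref{eq:gamma}). Lemma \ref{lem:hybrid} now gives $(P,\bD_1,d_2)\in\mathcal{PD}$.
\end{IEEEproof}

\subsection{Singular Covariance Matrices}\label{sec:singular}

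It is remarked in \cite{SCT15}, with the details omitted, that Theorem \ref{thm:vs} extends by perturbation to $\Sig\succeq\zero$, $\bD_1\succeq\zero$, and $d_2\geq0$. Here is a proof. Let $\bS'$ be $\bS$ plus independent Gaussian noise of covariance $\delta\bI$. By the case already proved, the optimal power for $\bS'$ at distortions $(\bD_1+\delta\bI,d_2+\delta)$ is $P_\delta=\sup_{\bU\succ\delta\bI}F(\bU)$, which increases to $P^*$ as $\delta\downarrow0$.

A randomized encoder that observes one of $\bS$ and $\bS'$ can sample the other from its conditional law. Thus a code for $\bS$ serves for $\bS'$, with the error covariances increased by exactly $\delta\bI$. This gives $P(\bD_1,d_2)\geq P_\delta$ for every $\delta>0$. Likewise a code for $\bS'$ serves for $\bS$, and by the Cauchy-Schwarz inequality its error covariances change by $O(\sqrt\delta)$, uniformly over codes with bounded distortions. Since $P_\delta\leq P^*$ and $\mathcal{PD}$ is closed, $P(\bD_1,d_2)\leq P^*$.

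\section{Conclusion}

The lower bound of \cite{SCT15} is a weighted sum of genie-aided bounds, and in the vector-scalar case one quantizer followed by a linear map attains it. The assumption $m_2=1$ is used to pass to (\ref{eq:dual}) and to identify $T_2$ with a multiple of the scalar channel output. Our argument does not determine the optimal power for $m_2>1$, a case that \cite{SCT15} also leaves open.

\appendices

\section{Proof of Lemma \ref{lem:maxent}}\label{app:maxent}

Let $\bR=\bA-\hat\bA$ have columns $\bR(1),\dots,\bR(n)$. Conditioning reduces entropy, the Gaussian law maximizes entropy for given second moments, and $\log|\cdot|$ is concave. Therefore
\[
h(\bA|C)\leq\sum_{t=1}^nh(\bR(t))\leq\sum_{t=1}^n\frac12\log\big|2\pi e\,\E[\bR(t)\bR(t)^\top]\big|\leq\frac n2\log\Big|\frac{2\pi e}{n}\E[\bR\bR^\top]\Big|.
\]

\section{Proof of Lemma \ref{lem:hybrid}}\label{app:hybrid}

We follow the method of \cite{LA21}. Let $k$ be the dimension of $\bW$. For $n$ i.i.d. copies of the variables in the lemma, let $p(w|s)$ and $q(w|y)$ be the conditional densities of $\bW^n$ given $\bS^n$ and given $Y_1^n$. Both are Gaussian and everywhere positive. The random codebook is a Poisson process $\{(w_j,t_j)\}$ of unit intensity on $\mathbb{R}^{k\times n}\times(0,\infty)$, independent of the source and the noises.

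\step{Encoding}
The encoder selects the point that minimizes $t_j/p(w_j|\bS^n)$. Call its first component $\bW^n$ and the minimum value $\tau$. The input $X^n$ is obtained by applying the given linear function to each column of $(\bS^n,\bW^n)$.

Given $\bS^n=s$, a change of variables shows that the points $(w_j,t_j/p(w_j|s))$ form a Poisson process of intensity $p(w|s)\,dw\,dt$. This is a unit-rate process on $(0,\infty)$ carrying i.i.d. marks of density $p(\cdot|s)$, and the encoder selects its first arrival. Consequently $\tau$ is exponential with mean $1$, and the columns of $(\bS^n,\bW^n,X^n,Y_i^n)$ are \emph{exactly} i.i.d. copies of $(\bS,\bW,X,Y_i)$. Moreover, given $(\bS^n,\bW^n,\tau,Z_1^n)$, the unselected points form a Poisson process of unit intensity on the set $\{(w,t):t>\tau p(w|\bS^n)\}$.

\step{Decoding}
Receiver 1 selects the point that minimizes the score $t_j/q(w_j|Y_1^n)$ and calls its first component $\hat\bW^n$. If there is no unique minimizer, or if $\|\hat\bW^n\|^2>2n\E\|\bW\|^2$, it sets $\hat\bW^n=\zero$ instead. It then applies the linear estimator $\E[\bS_1|\bW,Y_1]$ to each column of $(\hat\bW^n,Y_1^n)$. Receiver 2 applies the linear estimator $\E[S_2|Y_2]$ to each entry of $Y_2^n$.

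\step{Error Probability}
The score of the encoder's point is $\tau L$, where $L=p(\bW^n|\bS^n)/q(\bW^n|Y_1^n)$. Any point with a score at most this large lies in the set $\{(w,t):t\leq\tau L\,q(w|Y_1^n)\}$, whose volume is $\tau L$. Given $(\bS^n,\bW^n,\tau,Z_1^n)$, this set therefore contains an unselected point with probability at most $\tau L$. Hence
\[
\Pr\{\hat\bW^n\neq\bW^n\}\leq\E[\min\{1,\tau L\}]+\Pr\big\{\|\bW^n\|^2>2n\E\|\bW\|^2\big\}.
\]
Both terms tend to $0$ by the law of large numbers, the first because $\frac1n\log L\to I(\bW;\bS)-I(\bW;Y_1)<0$ in probability.

\step{Power and Distortions}
Averaged over the codebook, the power is exactly $\E[X^2]$ and the distortion at Receiver 2 is exactly $\Var(S_2|Y_2)$. The variable $\frac1n\|\hat\bW^n-\bW^n\|^2$ has a second moment that is bounded in $n$, and it is zero with probability tending to $1$. By the Cauchy-Schwarz inequality its mean tends to $0$. Since the estimator at Receiver 1 is a fixed linear map, its error covariance tends to the value it would have with $\bW^n$ in place of $\hat\bW^n$, namely $\Cov(\bS_1|\bW,Y_1)$. Randomized codes are permitted by Section \ref{sec:def} and $\mathcal{PD}$ is closed, so the lemma follows.

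\end{document}
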